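\documentclass{article}
\usepackage{times,amsmath,amsfonts,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand\ord{\operatorname{ord}}
\newcommand\adj{\operatorname{adj}}
\newcommand\TT{{\mathcal T}}
\newcommand\PP{{\mathcal P}}

\title{Computing the smallest distinct weights of spanning trees, arborescences and bipartite matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spanning trees of a weighted graph fall into levels according to
their total weight, and a single level may contain exponentially many
trees. The problem of finding the $\ell$th lowest level goes back to
Kano (1987). A theorem of Mayr and Plaxton (1992) solves it in time
$n^{O(\ell)}$, and El Maalouly et al.\ (2025) obtained the same bound for
perfect matchings. We remove $\ell$ from the exponent. For spanning trees
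and for arborescences, we compute the $\ell$ smallest distinct weights,
and the number of solutions of each weight, deterministically and in time
polynomial in $\ell$ and the input size, with weights given in binary.
For perfect matchings in bipartite graphs, we compute the $\ell$ smallest
distinct weights within the same bound by a randomized algorithm.
We build on an idea used by Elkind and Pasechnik for weighted voting
games: an exponentially large family is summarized by its first few
distinct values and their counts. We show that such summaries can be
carried through Gaussian elimination, in spite of cancellation, for a
broad class of matroid intersection problems.
\end{abstract}

\section{Introduction}
An optimal solution to a combinatorial problem is often only the start of
its analysis. One may also want to know what the alternatives cost, and
how many of them there are. The usual way to find out is to list the
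solutions in order of weight. This works poorly in the presence of ties:
a graph can have exponentially many minimum spanning trees, and the list
goes through all of them before it reveals a second weight.

It is therefore natural to rank the {\em values} instead. Let
$\lambda_1<\lambda_2<\dots$ be the distinct weights of the feasible
solutions, and consider the problem of computing $\lambda_\ell$.
For spanning trees, this problem contains {\sc Subset Sum}. Indeed, given
positive integers $a_1,\dots,a_n$, take a path with $n$ edges and replace
its $i$th edge by two parallel edges of weights $0$ and $a_i$; the tree
weights are then the subset sums. Similar gadgets exist for arborescences
and bipartite matchings. Thus, unless $\mathrm{P}=\mathrm{NP}$, the running time
cannot be polynomial in the input size and $\log\ell$. The natural goal
is a bound that is polynomial in the input size and $\ell$.

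The known algorithms are far from this goal. Mayr and
Plaxton~\cite{MP}, proving a conjecture of Kano~\cite{Kano}, showed that
from any minimum spanning tree one can reach a tree of weight
$\lambda_\ell$ by at most $\ell-1$ edge swaps. Trying all such swaps takes
time $n^{O(\ell)}$, where $n$ is the size of the graph. El Maalouly,
Haslebacher, Taubner and Wulf~\cite{EHTW} recently gave an $n^{O(\ell)}$
algorithm for perfect matchings. To the best of our knowledge, it has
remained open whether $\ell$ can be taken out of the exponent, even for
spanning trees, and even if the running time may depend on $\ell$ through
an arbitrary multiplicative factor.

We settle this question for spanning trees, arborescences and bipartite
matchings.
\begin{theorem}\label{thm:main}
Suppose that we are given a graph or digraph with integer weights in
binary, and a positive integer $\ell$. The $\ell$ smallest distinct weights
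(all of them, if there are fewer), together with one solution of each of
these weights, can be computed in time polynomial in $\ell$ and the input
size
\begin{itemize}
\item[(a)] deterministically, for spanning trees, for arborescences with a
given root, and for perfect matchings in planar bipartite graphs; in these
cases we also obtain the number of solutions of each of these weights;
\item[(b)] with error probability at most $1/3$, for perfect matchings in
arbitrary bipartite graphs.
\end{itemize}
The number of arithmetic operations does not depend on the weights.
\end{theorem}
By repeatedly doubling $\ell$, we can thus look for a solution of weight
exactly $s$ in time polynomial in the input size and the number of distinct
weights {\em below} $s$. The classical pseudopolynomial bounds for these
problems are a special case. Our result does not cover matchings in
non-bipartite graphs.

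Our starting point is the counting procedure of Elkind and
Pasechnik~\cite{EP}. They avoid listing exponentially many coalitions by
storing, in each cell of a dynamic program, only the first few distinct
payoffs and the number of coalitions that receive each of them. We store
the same kind of list in each cell of a matrix, and run Gaussian
elimination. Now the counts have signs, so the stored terms may cancel
and expose terms that were discarded. We prove that, with lists of length
$\ell(\ell+1)/2$, this never affects the answer. The reason is that every
term that matters can be completed to a {\em pair} of feasible solutions,
both of weight at most $\lambda_\ell$.

Section~\ref{sec:related} reviews earlier results, and
Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:algo}. Section~\ref{sec:concl} gives two
extensions and lists the cases that remain open.

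\section{Related work}\label{sec:related}
If tied solutions are ranked separately, the $\ell$ best solutions can be
listed by Lawler's partitioning method~\cite{Lawler}. For distinct
weights, the swap theorem of~\cite{MP} was extended to matroids by
Lemos~\cite{Lemos}. The algorithm of~\cite{EHTW} guesses $\ell-1$ edges in
a bipartite graph, or $2(\ell-1)$ edges in a general graph, and completes
them optimally; see~\cite{BCY} for subsequent structural work. That
algorithm is deterministic and applies to all graphs, and in these two
respects it is stronger than Theorem~\ref{thm:main}(b).

Another line of work encodes all solutions in a determinant. This gives
pseudopolynomial algorithms for finding trees and arborescences of a
prescribed weight~\cite{BP}, and randomized ones for perfect
matchings~\cite{MVV} and linear matroid intersection~\cite{CGM}.
Sparse interpolation~\cite{GS} can replace the magnitude of the weights by
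the {\em total} number of distinct solution weights, but that number may
be exponential even when $\ell=2$. The solutions of minimum weight can be
counted in polynomial time for spanning trees~\cite{BM},
arborescences~\cite{HI} and, more generally, Pfaffian pairs of
matrices~\cite{MO}. These results cover the case $\ell=1$ of the counting
statement in Theorem~\ref{thm:main}(a).

The procedure of~\cite{EP} was designed as part of a separation oracle for
the nucleolus. The surrounding sequence of linear programs was later found
to have a gap, which Pashkovich~\cite{Pash} repaired. This does not concern
the counting procedure, and our proofs use no statement from~\cite{EP}.
That procedure applies to any dynamic program that only takes minima and
sums. For our problems, however, such programs have superpolynomial size
already for $\ell=1$~\cite{JS,JSe}.

We use the fraction-free elimination of Bareiss~\cite{Bareiss}. Analyzing
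a determinant with the help of an optimization problem on its exponents
is familiar from Murota's combinatorial relaxation~\cite{Murota}, and
assigning different precisions to different entries is familiar from
$p$-adic computation~\cite{CRV}. Our contribution is a choice of precisions
that is preserved by elimination and leaves only $O(\ell^2)$ terms in each
entry.

\section{Preliminaries and Notation}\label{sec:prelim}
Let $E=\{1,\dots,m\}$ be a set of elements with integer weights
$w_1,\dots,w_m$, and write $w(S)=\sum_{e\in S}w_e$ and
$[k]=\{1,\dots,k\}$. Let $U$ and $V$ be rational $r\times m$ matrices,
$r\ge1$. We write $U[I,S]$ for the submatrix with rows $I$ and columns $S$,
both in increasing order, and $U_S$ for $U[[r],S]$. An $r$-element set
$B\subseteq E$ is a {\em $U$-basis} if $\det U_B\neq0$, and a {\em common
basis} if it is both a $U$-basis and a $V$-basis.

We assume that a common basis exists, and let
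$\lambda_1<\lambda_2<\dots$ be the distinct weights of the common bases.
The {\em excess} of a set $X$ is $c(X)=w(X)-\lambda_1$. Common bases have
non-negative excess, but other sets need not. Sets are identified with
their incidence vectors, so a sum of two sets is a multiset.

\begin{definition}\label{def:split}
The pair $(U,V)$ is {\em splitting} if every multiset that is a sum of two
$U$-bases, and also a sum of two $V$-bases, is a sum of two common bases.
It is {\em positive} if $\det U_B\det V_B$ has the same sign for all common
bases $B$. It is {\em unit} if it is positive and both matrices are totally
unimodular.
\end{definition}

Weighted matroid intersection~\cite{Frank} finds a common basis $B^*$ of
minimum weight, or reports that there is no common basis, with a polynomial
number of arithmetic operations. Renumber the elements so that $B^*=[r]$.
Replace $U$ by $U_{B^*}^{-1}U$ and $V$ by $V_{B^*}^{-1}V$, and multiply the
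columns outside $B^*$, in both matrices, by the least common denominator of
the entries. This does not change the bases. Hence we assume from now on
that {\em $U$ and $V$ are integer matrices whose first $r$ columns form the
identity matrix}. After this normalization, $\det U_B\det V_B>0$ for every
common basis of a positive pair. For a unit pair no scaling takes place,
and all these products equal $1$.

We work with formal Laurent series in a variable $t$. The {\em order}
$\ord g$ of a series is the least exponent with a non-zero coefficient, and
$\ord 0=\infty$. Recall that $\ord(gh)=\ord g+\ord h$ and
$\ord(g+h)\ge\min\{\ord g,\ord h\}$. We write $g\equiv_\beta h$ if
$\ord(g-h)>\beta$, i.e., if $g$ and $h$ have the same terms with exponent at
most $\beta$. Terms are always listed by increasing exponent.

\section{Algorithm}\label{sec:algo}
We proceed in four steps. In Section~\ref{sec:exact}, we express the
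weights and their counts as a determinant, recall how to evaluate it by
elimination, and interpret the intermediate entries. These entries may have
exponentially many terms. In Section~\ref{sec:trunc}, we replace them by
short lists and prove that the first $\ell$ terms of the result are
unchanged. Both sections apply to every splitting pair.

In Section~\ref{sec:graphs}, we check that the problems of
Theorem~\ref{thm:main} are given by splitting pairs, and choose the
coefficients so that no weight is lost. In Section~\ref{sec:find}, we
recover a solution of each weight.

\subsection{Computing the weights by successive elimination steps}
\label{sec:exact}
Fix integers $y_1,\dots,y_m\in[Q]$; both $Q$ and the $y_e$ are chosen in
Section~\ref{sec:graphs}. Let $y^S=\prod_{e\in S}y_e$, and define an
$r\times r$ matrix $A$ by
$$
A_{uv}=\sum_{e\in E}U_{ue}V_{ve}\,y_e\,t^{w_e-w_u}.
$$
Here $w_u$ is the weight of the element $u\in B^*=[r]$. By the
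Cauchy--Binet formula, for $I,J\subseteq[r]$ of equal size,
\begin{equation}\label{eq:minor}
\det A[I,J]=\sum_{|S|=|I|}\det U[I,S]\,\det V[J,S]\;y^S\,t^{w(S)-w(I)}.
\end{equation}
Put $\bar I=[r]\setminus I$. As the first $r$ columns of $U$ are unit
vectors, $\det U[I,S]\neq0$ if and only if $S$ is disjoint from $\bar I$ and
$S\cup\bar I$ is a $U$-basis. The same holds for $V$ and $J$. The exponent
of the corresponding summand is $c(S\cup\bar I)$. For $I=J$ we get
\begin{equation}\label{eq:principal}
\det A[I,I]=\sum_{B\supseteq\bar I}\det U_B\,\det V_B\;
y^{B\setminus\bar I}\,t^{c(B)},
\end{equation}
where $B$ ranges over common bases. In particular, if no coefficient
vanishes by accident, the exponents of $\det A$ are the numbers
$\lambda_i-\lambda_1$.

Let $D_0=1$ and $D_k=\det A[[k],[k]]$. For $0\le k<r$ and $u,v>k$, let
$$
a^k_{uv}=\det A\bigl[[k]\cup\{u\},\,[k]\cup\{v\}\bigr].
$$
Thus $a^0_{uv}=A_{uv}$, $D_k=a^{k-1}_{kk}$ and $D_r=\det A$. If
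$D_{k-1}\ne0$, Sylvester's identity gives Bareiss's
recurrence~\cite{Bareiss}
\begin{equation}\label{eq:bareiss}
a^k_{uv}=\frac{a^{k-1}_{kk}\,a^{k-1}_{uv}-a^{k-1}_{uk}\,a^{k-1}_{kv}}{D_{k-1}}
\qquad(1\le k<r,\ u,v>k).
\end{equation}

The entries with $u\ne v$ count sets that are close to being common bases.
For distinct $u,v\in[r]$, a {\em $(u,v)$-link} is a $U$-basis $X$ such that
$v\in X$, $u\notin X$, and $X-v+u$ is a $V$-basis. A {\em $(u,u)$-link} is
any common basis. Let $d(u,v)$ be the least excess of a $(u,v)$-link, or
$\infty$ if there is none. Then $d(u,u)=0$, while $d(u,v)$ may be negative.
These numbers appear only in the analysis.

\begin{lemma}\label{lem:links}
Let $u,v,p\in[r]$.
\begin{itemize}
\item[(i)] If $P\subseteq[r]\setminus\{u,v\}$, then every exponent of
$\det A[P\cup\{u\},P\cup\{v\}]$ is the excess of a $(u,v)$-link. In
particular, $\ord a^k_{uv}\ge d(u,v)$.
\item[(ii)] We have $d(u,v)\le d(u,p)+d(p,v)$.
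\end{itemize}
\end{lemma}
\begin{proof}
For $u=v$, part (i) follows from~\eqref{eq:principal}. Let $u\ne v$, and put
$R=[r]\setminus P$. A set $S$ contributes to~\eqref{eq:minor} exactly when
it is disjoint from $R$, the set $X=S\cup(R\setminus\{u\})$ is a $U$-basis,
and $S\cup(R\setminus\{v\})=X-v+u$ is a $V$-basis. So $X$ is a $(u,v)$-link,
and the exponent is $c(X)$. This proves (i). Note also that if
$R=\{u,v\}$, then every $(u,v)$-link arises in this way.

Part (ii) is trivial for $p\in\{u,v\}$, so assume otherwise. The statement
does not involve $y$, so we may treat $y_1,\dots,y_m$ as indeterminates.
Then different summands of~\eqref{eq:minor} cannot cancel. Let
$C=\adj A$. Up to sign, $C_{up}$ is the minor obtained by deleting row $p$
and column $u$, which is the case $R=\{u,p\}$ above. Hence
$\ord C_{up}=d(u,p)$, and likewise $\ord C_{pv}=d(p,v)$. Jacobi's identity
for the minors of the adjugate gives
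$$
C_{up}C_{pv}=C_{uv}C_{pp}\pm\det A\cdot
\det A\bigl[[r]\setminus\{p,v\},\,[r]\setminus\{u,p\}\bigr].
$$
By~\eqref{eq:principal}, $C_{pp}$ and $\det A$ have non-negative order. The
other two factors on the right have order at least $d(u,v)$: this follows
from (i) if $u\ne v$, and from~\eqref{eq:principal} if $u=v$. Comparing the
orders of the two sides proves (ii).
\end{proof}

\subsection{Replacing the entries by short lists}\label{sec:trunc}
From now on, let $(U,V)$ be splitting. Set $L=\ell$ if $U=V$, and
$L=\ell(\ell+1)/2$ otherwise. Call an integer $\theta\ge0$ {\em admissible}
if at most $\ell$ of the numbers $\lambda_i$ are at most
$\lambda_1+\theta$. If $\lambda_\ell$ exists, then
$\theta=\lambda_\ell-\lambda_1$ is admissible; otherwise every
$\theta\ge0$ is.

We want to know $\det A$ up to exponent $\theta$. It will turn out that the
entry in position $(u,v)$ is needed only up to exponent $\theta-d(v,u)$. The
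next lemma shows that it has few terms in this range.

\begin{lemma}\label{lem:few}
If $\theta$ is admissible and $d(v,u)<\infty$, then $a^k_{uv}$ has at most
$L$ terms with exponent at most $\theta-d(v,u)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:links}(i), such an exponent equals $c(X)$ for a
$(u,v)$-link $X$ with $c(X)+d(v,u)\le\theta$. If $u=v$, then $X$ is a common
basis of excess at most $\theta$, so $c(X)$ takes at most $\ell$ values.

Suppose that $u\ne v$, and fix a $(v,u)$-link $X'$ of excess $d(v,u)$. Then
$$
X+X'=(X-v+u)+(X'-u+v).
$$
The left-hand side is a sum of two $U$-bases, and the right-hand side is a
sum of two $V$-bases. Since the pair is splitting, $X+X'=B_1+B_2$ for some
common bases $B_1,B_2$. Therefore
$$
c(B_1)+c(B_2)=c(X)+d(v,u)\le\theta.
$$
Both excesses on the left are non-negative, so each is at most $\theta$, and
each takes one of at most $\ell$ values. Hence
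$c(X)=c(B_1)+c(B_2)-d(v,u)$ takes at most $\ell(\ell+1)/2$ values. If $U=V$,
we may choose $B_1=X$ and $B_2=X'$, so $c(X)$ takes at most $\ell$ values.
\end{proof}

Let $M$ be the largest absolute value of an entry of $U$ or $V$, and let
$H=r!\,(mM^2Q)^r$. The absolute values of the coefficients of any entry of
$A$ sum to at most $mM^2Q$. Thus every coefficient of every minor of $A$ is
an integer of absolute value at most $H$; we call such integers {\em small}.

For a series $g$, we define its {\em truncation} $\TT(g)$ as follows. Go
through the terms of $g$ in order, and keep them until $L$ terms have been
kept, the terms run out, or a coefficient that is not small is met. In the
last case the offending term is not kept. The test on the coefficients
serves only to control their length. Clearly $\ord\TT(g)\ge\ord g$.
Moreover, under the hypotheses of Lemma~\ref{lem:few},
\begin{equation}\label{eq:trunc}
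g\equiv_\beta a^k_{uv}\quad\Longrightarrow\quad
\TT(g)\equiv_\beta a^k_{uv},\qquad\text{where }\beta=\theta-d(v,u).
\end{equation}
Indeed, $g$ then has at most $L$ terms with exponent at most $\beta$, all
with small coefficients, and they come first.

Our procedure $\PP$ runs recurrence~\eqref{eq:bareiss} and truncates every
entry that it computes:
\begin{itemize}
\item[(1)] Set $F_0=1$ and $b^0_{uv}=\TT(A_{uv})$ for all $u,v\in[r]$.
\item[(2)] For $k=1,\dots,r$, set $F_k=b^{k-1}_{kk}$. If $\ord F_k\ne0$,
report failure. Otherwise, for all $u,v>k$, set
$$
b^k_{uv}=\TT\left(\frac{b^{k-1}_{kk}\,b^{k-1}_{uv}
-b^{k-1}_{uk}\,b^{k-1}_{kv}}{F_{k-1}}\right).
$$
\item[(3)] Output the first $\ell$ terms of $F_r$, or all of them if there
are fewer.
\end{itemize}
The quotient in step (2) is a Laurent series, possibly an infinite one, and
its first terms are found by long division, starting from the lowest
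exponent. Observe that $\PP$ uses neither $\theta$ nor $d$.

We say that $y$ is {\em good} if $D_1,\dots,D_r$ have non-zero constant
terms and, for every $i\le\ell$ for which $\lambda_i$ exists, the
coefficient of $t^{\lambda_i-\lambda_1}$ in $\det A$ is non-zero.

\begin{theorem}\label{thm:proc}
If $(U,V)$ is splitting and $y$ is good, then $\PP$ does not fail, and it
outputs the terms of $\det A$ with exponents $\lambda_i-\lambda_1$,
$i\le\ell$, and no others. For any $y$, it performs
$O(r^2m\log(2m)+r^3L^2\log(2L))$ arithmetic operations and comparisons, on
numbers whose length is polynomial in the input size, $\log Q$ and
$\log\ell$.
\end{theorem}
\begin{proof}
Let $y$ be good, and fix an admissible $\theta$. The heart of the proof is
the following invariant.

\begin{lemma}\label{lem:inv}
For $0\le k<r$ and $u,v>k$, the entry $b^k_{uv}$ is computed without
failure, and
\begin{itemize}
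\item[(i)] $\ord b^k_{uv}\ge d(u,v)$;
\item[(ii)] if $d(v,u)<\infty$, then $b^k_{uv}\equiv_\beta a^k_{uv}$ for
$\beta=\theta-d(v,u)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, the claims follow from
Lemma~\ref{lem:links}(i) and~\eqref{eq:trunc}.

Let $k\ge1$. The induction hypothesis for the diagonal entries gives
$F_j\equiv_\theta D_j$ for all $j\le k$. As $y$ is good and $\theta\ge0$,
all of these series have order $0$. In particular, round $k$ does not fail.
Write $F=F_{k-1}$ and $D=D_{k-1}$. Then
\begin{equation}\label{eq:inverse}
\ord\Bigl(\frac1F-\frac1D\Bigr)=\ord\frac{D-F}{FD}>\theta.
\end{equation}
Dropping the superscript $k-1$, let
$$
N=a_{kk}a_{uv}-a_{uk}a_{kv},\qquad N'=b_{kk}b_{uv}-b_{uk}b_{kv}.
$$
By Lemma~\ref{lem:links} and the induction hypothesis, both $N$ and $N'$
have order at least $\min\{d(u,v),\,d(u,k)+d(k,v)\}=d(u,v)$. Dividing by
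$F$ preserves the order, and truncation does not decrease it. This proves
(i).

For (ii), assume that $d(v,u)<\infty$, and write
\begin{align*}
N'-N={}&(b_{kk}-a_{kk})\,b_{uv}+a_{kk}\,(b_{uv}-a_{uv})\\
&-(b_{uk}-a_{uk})\,b_{kv}-a_{uk}\,(b_{kv}-a_{kv}).
\end{align*}
We claim that each of the four products has order greater than $\beta$.

If $d(u,v)=\infty$, then $a_{uv}=b_{uv}=0$, and the first two products
vanish. Otherwise the first has order greater than $\theta+d(u,v)$, which
is at least $\beta$ because $d(u,v)+d(v,u)\ge d(u,u)=0$. The second has
order greater than $\beta$ by the induction hypothesis, as
$\ord a_{kk}=0$.

If $d(u,k)=\infty$, then $a_{uk}=b_{uk}=0$, and the last two products
vanish. The same is true if $d(k,v)=\infty$. Otherwise,
Lemma~\ref{lem:links}(ii) gives
$$
d(k,u)\le d(k,v)+d(v,u)<\infty,\qquad d(v,k)\le d(v,u)+d(u,k)<\infty.
$$
So the induction hypothesis applies to both differences. The third product
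has order greater than $\theta-d(k,u)+d(k,v)\ge\beta$, and the fourth has
order greater than $d(u,k)+\theta-d(v,k)\ge\beta$. This proves the claim.

Finally, by~\eqref{eq:bareiss},
$$
\frac{N'}{F}-a^k_{uv}=\frac{N'-N}{F}+N\Bigl(\frac1F-\frac1D\Bigr).
$$
The first summand has order greater than $\beta$ by the claim. The second
is zero if $d(u,v)=\infty$; otherwise, by~\eqref{eq:inverse}, its order is
greater than $d(u,v)+\theta\ge\beta$. Hence $N'/F\equiv_\beta a^k_{uv}$, and
(ii) follows from~\eqref{eq:trunc}.
\end{proof}

Applying Lemma~\ref{lem:inv} to $F_r=b^{r-1}_{rr}$, we obtain
$F_r\equiv_\theta\det A$. In particular $\ord F_r=0$, so the last round does
not fail either. If $\lambda_\ell$ exists, take
$\theta=\lambda_\ell-\lambda_1$. As $y$ is good, $\det A$ has exactly $\ell$
terms with exponent at most $\theta$, and these are the terms that $\PP$
outputs. If $\lambda_\ell$ does not exist, then every $\theta\ge0$ is
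admissible, so $F_r=\det A$ and the output is again correct.

It remains to bound the running time. Step (1) sorts $r^2$ lists of at most
$m$ terms. Step (2) computes $O(r^3)$ entries. For each of them, the
numerator has at most $2L^2$ terms. The long division has at most $L$ steps,
and each step changes at most $L$ terms of the remainder. If the remainder
is kept in a balanced search tree, an entry costs $O(L^2\log(2L))$
operations.

All stored coefficients are small, so the coefficients of the remainders
have absolute value at most $3LH^2$. Suppose that the exponents stored
before some round have absolute value at most $\Lambda$. Then those of the
numerator have absolute value at most $2\Lambda$. The exponents of the
divisor lie in $[0,\Lambda]$, so a division step does not lower the least
exponent of the remainder, and raises the largest one by at most $\Lambda$.
Thus a round multiplies the bound on the exponents by at most $L+2$, and
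all exponents have absolute value at most $2(L+2)^r\max_e|w_e|$.
\end{proof}

\subsection{Applying the procedure to graphs}\label{sec:graphs}
We first explain how to find a good $y$. By~\eqref{eq:principal}, being good
means that at most $r+\ell$ polynomials in $y$, each of degree at most $r$,
do not vanish. None of them is identically zero: $B^*$ contributes to the
constant term of each $D_k$, each $\lambda_i$ is the weight of some common
basis, and different bases give different monomials. There are two cases.
\begin{itemize}
\item If the pair is positive, all coefficients of these polynomials are
non-negative, so $Q=1$ and $y=(1,\dots,1)$ is good. If the pair is unit, the
coefficient of $t^{\lambda_i-\lambda_1}$ in $\det A$ is then the number of
common bases of weight $\lambda_i$.
\item Otherwise, given $\delta>0$, put $Q=\lceil r(r+\ell)/\delta\rceil$ and
choose the $y_e$ independently and uniformly from $[Q]$. By the
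Schwartz--Zippel lemma~\cite{Schwartz}, $y$ is good with probability at
least $1-\delta$.
\end{itemize}
We now go through the problems of Theorem~\ref{thm:main}. Loops can be
deleted, and all incidence matrices below are totally unimodular.

\paragraph{Spanning trees.}
Orient the edges arbitrarily, and let $U=V$ be the signed incidence matrix
with one row removed. The common bases are the spanning trees. The pair is
trivially splitting, and it is unit since $(\det U_B)^2=1$ for every basis.
Here $L=\ell$, so on a graph with $n$ vertices the elimination takes
$O(n^3\ell^2\log(2\ell))$ operations.

\paragraph{Arborescences.}
Delete the arcs that enter the root, and index the rows by the other
vertices. Let $U_{ve}$ be $1$ if $e$ enters $v$, $-1$ if $e$ leaves $v$, and
$0$ otherwise. Let $V_{ve}$ be $1$ if $e$ enters $v$, and $0$ otherwise. The
common bases are the spanning trees with exactly one arc entering each
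non-root vertex, i.e., the arborescences. If $B$ is an arborescence and the
vertices are ordered by depth, then $U_BV_B^{\mathsf T}$ is triangular with
unit diagonal. Hence the pair is unit.

To see that it is splitting, consider a multiset of arcs that is a sum of
two spanning trees and enters every non-root vertex twice. A non-empty set
$S$ of non-root vertices contains the heads of $2|S|$ of these arcs, and
both ends of at most $2(|S|-1)$ of them. So at least two arcs enter $S$ from
outside. Edmonds' branching theorem~\cite{Edmonds} states that a digraph in
which every such set is entered by at least $k$ arcs contains $k$
arc-disjoint arborescences. We obtain two arborescences, and by counting
arcs they use the whole multiset.

\paragraph{Bipartite matchings.}
Let $U$ and $V$ be the $0$--$1$ incidence matrices of the two sides, which
we may assume to have equal size. The common bases are the perfect
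matchings. A multiset as in Definition~\ref{def:split} is a $2$-regular
bipartite multigraph. It is a disjoint union of even cycles, and hence a sum
of two perfect matchings. So the pair is splitting, and we can use a random
$y$.

If the graph is planar, Kasteleyn's construction~\cite{Kasteleyn} finds, in
polynomial time, signs for the edges such that all perfect matchings
contribute with the same sign to the determinant of the signed biadjacency
matrix. Multiplying the columns of $U$ by these signs leaves the bases
unchanged and makes the pair unit.

\subsection{Identifying a solution of a given weight}\label{sec:find}
It remains to find a common basis of weight $\lambda_i$, for a given
$i\le\ell$. To {\em delete} an element, we set its column to zero in both
matrices. The bases of the new pair are the old bases that avoid this
element, so the pair remains splitting, and it remains positive or unit if
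it was so before. Deletion creates no new weights. Therefore, if
$\lambda_i$ is still the weight of a common basis, it is among the $\ell$
smallest distinct weights of the new pair. We can thus test this by checking
that a common basis exists, normalizing the new pair, and running $\PP$.

Go through the elements in order, and delete each one if the test shows that
a common basis of weight $\lambda_i$ survives its deletion. At the end, some
such basis $B$ survives. Every element that was kept belonged to all common
bases of weight $\lambda_i$ that were present when it was tested, and hence
to $B$. So the remaining elements are exactly $B$.

Altogether we run $\PP$ at most $m\ell+1$ times. In the randomized case, we
choose $y$ afresh for each run with $\delta=1/(3(m\ell+1))$, so that all runs
are correct with probability at least $2/3$. Together with
Theorem~\ref{thm:proc} and Section~\ref{sec:graphs}, this completes the
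proof of Theorem~\ref{thm:main}.

\section{Conclusions and future work}\label{sec:concl}
We have shown that lists of the first few distinct values and their counts
can be used inside Gaussian elimination, much as they are used inside the
dynamic program of~\cite{EP}. In a dynamic program the lists suffice because
a part of a light solution is itself light. In an elimination they suffice
because every relevant term can be completed to two light solutions.
Graphs entered the argument only in Section~\ref{sec:graphs}, so we have in
fact proved the following more general result.
\begin{theorem}\label{thm:meta}
For any splitting pair of rational matrices, the $\ell$ smallest distinct
weights of common bases, and a common basis of each of these weights, can be
computed by a randomized algorithm in time polynomial in $\ell$ and the
input size. The algorithm is deterministic if the pair is positive. If the
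pair is unit, it also counts the common bases of each of these weights.
\end{theorem}
Taking $U=V$, we get a deterministic algorithm for the bases of any matroid
with a given rational representation. Some assumption of this kind is
necessary: with only an independence oracle, finding a basis of a prescribed
weight takes superpolynomially many queries even for polynomially bounded
weights~\cite{DKS}.

Theorem~\ref{thm:main}(b) also extends to the $\ell$ smallest distinct costs
of integer flows in a loopless network with prescribed demands and finite
integer capacities, given in binary. Let $\varphi^*$ be a minimum-cost flow.
Any other feasible integer flow is $\varphi^*$ plus a sum of unit residual
cycles, each of non-negative cost, such that adding any subset of the cycles
to $\varphi^*$ is also feasible. Discard the cycles of cost zero. Adding the
others one by one produces strictly increasing costs, so a flow with one of
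the $\ell$ smallest costs needs fewer than $\ell$ of them. We may therefore
cap the residual capacities at $\ell$ and replace each residual arc by
parallel unit arcs. Form a bipartite graph with a copy of these arcs on each
side. Join each arc $a$ to its own copy by an edge of weight $0$, and to
every arc that starts at the head of $a$ by an edge whose weight is the cost
of $a$. The weights of the perfect matchings are exactly the costs of the
integer circulations in the capped residual network, and these are feasible
changes to $\varphi^*$.

Our method does not settle the problem for perfect matchings in general
graphs. There, the analogue of the multiset $X+X'$ in Lemma~\ref{lem:few}
may contain odd cycles, and then it is not a sum of two perfect matchings.
For the same reason, we have no polynomial bound for pairs of matrices that
are not splitting. It would also be interesting to derandomize
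Theorem~\ref{thm:main}(b); this includes, as a special case, the exact
matching problem in bipartite graphs, whose status is discussed
in~\cite{BCY}. Finally, for spanning trees our dependence on $\ell$ is
roughly quadratic, and one may ask whether it can be made nearly linear.

\end{document}
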